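\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\landau}{\mathcal{O}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\sys}{\ell_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1 \rangle}

\newtheorem{point}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Chords of zero action and isosystolic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez Paiva and Balacheff proved that, along a smooth deformation of a regular (Zoll) contact form, the systolic volume has a strict local minimum unless the deformation is formally trivial, in which case it is constant to infinite order. We give a short, self-contained proof. The manifold is placed in Euclidean space, and each perturbed Reeb orbit is followed for about one period, until the straight chord back to its starting point has zero action. A single differentiation shows that the minimum of the resulting return time is the systole, and also computes it to first order. Neither Gray's stability theorem nor any existence theorem for periodic orbits is used.
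\end{abstract}

\maketitle

\begin{flushright}
\begin{small}
\parbox{4in}{{\it \dots ce qui nous rend ces solutions p\'eriodiques si pr\'ecieuses, c'est qu'elles sont, pour ainsi dire, la seule br\`eche par o\`u nous puissions essayer de p\'en\'etrer dans une place jusqu'ici r\'eput\'ee inabordable.}} \\
--- Henri Poincar\'e
\end{small}
\end{flushright}

\section{Introduction}

The aim of this note is to derive the main theorem of J.C.~\'Alvarez Paiva and F.~Balacheff \cite{APB}, stated below as Theorem~\ref{main}, from finite-dimensional calculus. The theorem is about contact forms, but it grew out of a question on closed geodesics.

\medskip
\noindent{\bf The local systolic problem.} A metric is {\it Zoll\/} if its geodesics are all closed and have the same prime length. If a Zoll metric is slightly perturbed and its volume is kept fixed, must there be a closed geodesic that is no longer than the original ones?
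\medskip

Balacheff \cite{Balacheff} studied the question at the round two-sphere. The main theorem of \cite{APB} answers it along one-parameter families in every dimension, and has the following two consequences. Finsler metrics need not be reversible, and their volume is that of Holmes and Thompson.

\begin{theorem}[\cite{APB}]\label{Finsler}
Let $F_s$ be a smooth family of Finsler metrics of constant volume on a closed manifold, with $F_0$ Zoll, and let $\ell(s)$ be the least length of a closed geodesic of $F_s$. If for each $m$ some family of Zoll metrics agrees with $F_s$ to order $m$ at $s=0$, then $\ell(s)-\ell(0)=\landau(|s|^k)$ for every $k$. Otherwise $\ell(s)<\ell(0)$ for all small $s\neq0$.
\end{theorem}

\begin{theorem}[\cite{APB}]\label{projective}
Let $g_s$ be a smooth family of Riemannian metrics of constant volume that starts at the canonical metric of $\R P^d$, ${\mathbb C}P^d$, ${\mathbb H}P^d$ $(d\geq2)$ or the Cayley plane. Suppose that for some $m$ no family $\phi_s^*g_0$, with $\phi_s$ an isotopy, agrees with $g_s$ to order $m$ at $s=0$. Then for all small $s\neq0$ the metric $g_s$ has a closed geodesic strictly shorter than those of $g_0$.
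\end{theorem}

The proof in \cite{APB} has several layers. Gray's theorem fixes the contact structure, and Lie transforms make the leading term of the perturbation invariant under the Reeb flow. A separate theorem treats invariant perturbations. The remainder is controlled by the Lipschitz continuity of the systole on an open subset of $C^2(M)$. This in turn rests on a theorem of V.~Ginzburg \cite{Ginzburg}, applied by means of the Boothby--Wang fibration, an adapted metric and a family of Poincar\'e sections. For the standard sphere, L.~Rigolli \cite{Rigolli} replaced this last layer by the theory of symplectic capacities.

The local problem has since been solved without parameters: in dimension three by Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS} and by Benedetti and Kang \cite{BK}, and for contact forms in every dimension by Abbondandolo and Benedetti \cite{AB}, with the optimal topology in their joint work with Edtmair \cite{ABE}. These theorems, which we do not reprove, need more machinery: global surfaces of section, or a normal form built on a theorem of M.~Bottkol \cite{Bottkol}.

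Our proof keeps Ginzburg's idea of closing up an almost periodic orbit with a short segment. What changes is the rule for doing so. We use a straight chord of an ambient Euclidean space, and we stop the orbit when {\it the perturbed form has integral zero over the chord.} The action of the loop is then the return time itself. Moreover, at a critical point of the return time the direction of the chord is almost in the kernel of the contact form and almost in the kernel of its differential, so the chord must be a point. The formula that shows this also gives the first variation of the systole in the direction of an {\it arbitrary\/} one-form. There is thus no need to fix the contact structure, to make the perturbation invariant, or to estimate a remainder separately.

\medskip
\noindent{\bf Plan of the paper.} Section~\ref{setup} has the definitions and statements. The systole and the volume are expanded in Section~\ref{chords}, and the main theorem is deduced in Section~\ref{proof-main}. These two sections contain the whole proof. Section~\ref{applications} recovers the characterization of regular forms as critical points, as well as Theorems~\ref{Finsler} and~\ref{projective}.

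\medskip
\noindent{\bf Acknowledgment of sources.} Besides Ginzburg's loops, we borrow the integral that solves the homological equation in Lemma~\ref{average} and the use of a flow at time $s^k$ to remove a term of order $k$. Both are classical, and both appear in \cite{APB}. That averages govern the bifurcation of periodic orbits is also classical (see Moser \cite{Moser}). The expansion \eqref{systole} is implicit in \cite{APB}, and we claim novelty only for its proof. The deductions in Section~\ref{applications} follow the lines of \cite{APB}.

\section{The systolic volume of a contact form}\label{setup}

\subsection{Basic definitions}
Throughout, $M$ is a closed manifold of dimension $2n+1$. A one-form $\alpha$ is a {\it contact form\/} if $\alpha\wedge d\alpha^n$ has no zeros, and we orient $M$ by this volume form. Equivalently, $d\alpha$ is non-degenerate on $\ker\alpha$. The {\it Reeb field\/} $R$ is given by $\alpha(R)=1$ and $d\alpha(R,\cdot)=0$, and the {\it systole\/} $\sys(\alpha)$ is the least period of its closed orbits. The {\it volume\/} and the {\it systolic volume\/} are
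$$
\vol(\alpha)=\int_M\alpha\wedge d\alpha^n , \qquad \Sys(\alpha)=\frac{\vol(\alpha)}{\sys(\alpha)^{n+1}} .
$$
The latter is unchanged if $\alpha$ is multiplied by a positive constant or pulled back by a diffeomorphism.

A contact form $\alpha_0$ is {\it regular\/} if all its Reeb orbits are closed, with the same prime period. In that case we write $\gamma_x$ for the prime orbit through $x$, and define the {\it average\/} of a one-form $\beta$ to be the function
$$
\bar\beta(x)=\frac{1}{\sys(\alpha_0)}\int_{\gamma_x}\beta .
$$
The mean value of a function $f$ with respect to $\alpha_0\wedge d\alpha_0^n$ is denoted by $\mean{f}$.

\subsection{Main results}
A {\it deformation\/} of $\alpha_0$ is a smooth family $\alpha_s$ of contact forms, defined for $s$ near $0$. Isotopies start at the identity.

\begin{definition}
The {\it trivial\/} deformations are those of the form $\lambda(s)\Phi_s^*\alpha_0$, with $\lambda$ a smooth real function and $\Phi_s$ an isotopy. A deformation is {\it formally trivial\/} if, for each $m$, it agrees to order $m$ at $s=0$ with some trivial deformation.
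\end{definition}

\begin{theorem}[Main theorem of \cite{APB}]\label{main}
Let $\alpha_s$ be a deformation of a regular contact form $\alpha_0$.
\begin{enumerate}
\item If it is not formally trivial, then $\Sys(\alpha_s)>\Sys(\alpha_0)$ for all small $s\neq0$.
\item If it is formally trivial, then $\Sys(\alpha_s)-\Sys(\alpha_0)=\landau(|s|^k)$ for every $k$.
\end{enumerate}
\end{theorem}

In the first case the proof also gives the leading term of $\Sys(\alpha_s)-\Sys(\alpha_0)$. The companion result says that the regular forms are the critical points of the systolic volume.

\begin{theorem}[\cite{APB}]\label{critical}
A contact form with a closed Reeb orbit is regular if and only if $\frac{d}{ds}\big|_{s=0}\vol(\alpha_s)=0$ for each of its deformations $\alpha_s$ of constant systole.
\end{theorem}

\section{The systole near a regular contact form}\label{chords}

\begin{proposition}\label{expansion}
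Let $\alpha_0$ be regular and let $\beta_s$ be a smooth family of one-forms. For $(\eps,s)$ near $(0,0)$, the contact form $\alpha_0+\eps\beta_s$ has a closed Reeb orbit and, uniformly in $s$,
\begin{align}
\sys(\alpha_0+\eps\beta_s)/\sys(\alpha_0)&=1+\min_M(\eps\bar\beta_s)+\landau(\eps^2),\label{systole}\\
\vol(\alpha_0+\eps\beta_s)/\vol(\alpha_0)&=1+(n+1)\mean{\eps\bar\beta_s}+\landau(\eps^2).\label{volume}
\end{align}
\end{proposition}

\begin{proof}
Dividing all forms by a constant, we assume $\sys(\alpha_0)=1$. Let $R$ be the Reeb field of $\alpha_0$. The volume is a polynomial in $\eps$ whose linear coefficient is, by Stokes' theorem,
$$
(n+1)\int_M\beta_s\wedge d\alpha_0^n=(n+1)\int_M\beta_s(R)\,\alpha_0\wedge d\alpha_0^n .
$$
The Reeb flow preserves $\alpha_0\wedge d\alpha_0^n$, so $\beta_s(R)$ may be replaced here by its time average $\bar\beta_s$. This gives \eqref{volume}.

We prove \eqref{systole} in four steps. Write $p=(\eps,s)$ and $a_p=\alpha_0+\eps\beta_s$, and let $\varphi^p_t$ be the Reeb flow of $a_p$ on $M$. Embed $M$ in some $\R^N$ and extend $\alpha_0$ and $\beta_s$ to one-forms on $\R^N$, smoothly in $s$. We write $[y,x]$ for the straight segment from $y$ to $x$.

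\begin{point}
There is a $\delta\in(0,1)$ such that, for small $p$ and all $x\in M$, the equation
\begin{equation}\label{zero}
\int_{[\varphi^p_t(x),\,x]}a_p=0
\end{equation}
has exactly one solution $t=T_p(x)$ in $(1-\delta,1+\delta)$. This solution is smooth in $(p,x)$ and equals $1$ when $\eps=0$.
\end{point}

The left-hand side is smooth in $(p,x,t)$. At $\eps=0$ and $t=1$ it vanishes, and its $t$-derivative is $-\alpha_0(R)=-1$. Apply the implicit function theorem and the compactness of $M$.

\smallskip
Put $y_p(x)=\varphi^p_{T_p(x)}(x)$, so that $y_p$ is the identity when $\eps=0$. Let $\Gamma_{p,x}$ be the loop that follows the Reeb orbit of $x$ for time $T_p(x)$ and returns along the chord $[y_p(x),x]$. By \eqref{zero},
$$
T_p(x)=\int_{\Gamma_{p,x}}a_p .
$$

\begin{point}
Let a prime denote the derivative along any smooth path of pairs $(p,x)$. Then, with $T=T_p(x)$, $y=y_p(x)$ and $a=a_p$,
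\begin{equation}\label{variation}
T'=\int_{\Gamma_{p,x}}a'+\int_0^1 da_{(1-u)y+ux}\big((1-u)y'+ux',\;x-y\big)\,du .
\end{equation}
In particular, $T_p=1+\eps\bar\beta_s+\landau(\eps^2)$, uniformly in $s$ and on $M$.
\end{point}

For any moving arc $c:[0,1]\to\R^N$ with velocity $\dot c$, the first variation formula reads
$$
\Big(\int_c a\Big)'=\int_c a'+\int_0^1da(c',\dot c)\,du+\big[a(c')\big]_{u=0}^{u=1} .
$$
Add these identities for the two arcs of $\Gamma_{p,x}$. The boundary terms cancel. On the Reeb arc $da(c',\dot c)=0$, because $c'$ is tangent to $M$ and $\dot c$ is a multiple of the Reeb field of $a$. What is left is \eqref{variation}. When $\eps=0$ we have $y=x$ and $\Gamma_{p,x}=\gamma_x$, so \eqref{variation} gives $\partial T/\partial\eps=\bar\beta_s(x)$. The expansion of $T_p$ is now Taylor's formula.

\begin{point}
For small $p$, every critical point $x$ of $T_p$ satisfies $y_p(x)=x$.
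\end{point}

Otherwise there are $p_j\to0$ and critical points $x_j$ of $T_{p_j}$ with $y_j:=y_{p_j}(x_j)\neq x_j$. After passing to a subsequence, $x_j$ and $y_j$ converge to the same point $x$, and $(x_j-y_j)/|x_j-y_j|$ converges to a unit vector $e$. As a limit of secant directions, $e$ lies in $T_xM$. Dividing \eqref{zero} by $|x_j-y_j|$ and letting $j\to\infty$, we get
$$
\alpha_0(e)=0 .
$$
Given $v\in T_xM$, choose $v_j\in T_{x_j}M$ tending to $v$, and apply \eqref{variation} at $(p_j,x_j)$ with $p'=0$ and $x'=v_j$. Then $T'=0$ and $a'=0$. Moreover $y'=dy_{p_j}(v_j)\to v$, since $y_p(x)$ is smooth in $(p,x)$ and is the identity for $p=0$. Dividing again by $|x_j-y_j|$, we obtain in the limit
$$
d\alpha_0(v,e)=0\quad\text{for all }v\in T_xM .
$$
Since $e\neq0$, these two equations contradict the contact condition.

\begin{point}
For small $p$ we have $\sys(a_p)=\min_M T_p$.
\end{point}

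By {\bf 3}, the number $\min T_p$ is a period of a closed Reeb orbit of $a_p$. Conversely, suppose $\varphi^p_\tau(x)=x$ with $0<\tau\leq\min T_p$. For $t$ in the compact interval $J=[(1-\delta)/2,\,1-\delta]$ the map $\varphi^0_t$ has no fixed point, so the same is true of $\varphi^p_t$ for small $p$. Hence no multiple of $\tau$ lies in $J$, which forces $\tau>1-\delta$. As $t=\tau$ solves \eqref{zero}, the uniqueness in {\bf 1} gives $\tau=T_p(x)\geq\min T_p$.

\smallskip
Formula \eqref{systole} follows from {\bf 2} and {\bf 4}.
\end{proof}

\section{Proof of the main theorem}\label{proof-main}

We need one more fact: a one-form with constant average is tangent to a trivial deformation.

\begin{lemma}\label{average}
If $\alpha_0$ is regular and $\bar\beta$ equals a constant $c$, then $\beta=c\,\alpha_0+\lie_X\alpha_0$ for some vector field $X$.
\end{lemma}

\begin{proof}
Let $R$ and $\varphi_t$ be the Reeb field and flow of $\alpha_0$, and let $L=\sys(\alpha_0)$. Integration by parts shows that $h=\frac1L\int_0^Lt\,\beta(R)\circ\varphi_t\,dt$ satisfies $dh(R)=\beta(R)-c$. Thus $\beta-c\,\alpha_0-dh$ vanishes on $R$, and so equals $d\alpha_0(Y,\cdot)$ for a unique vector field $Y$ in $\ker\alpha_0$. By Cartan's formula, $X=hR+Y$ has the required property.
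\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call an integer $k\geq1$ {\it admissible\/} if, for $s$ near $0$,
\begin{equation}\label{order}
\lambda(s)\,\Phi_s^*\alpha_s=\alpha_0+s^k\beta_s
\end{equation}
for some smooth positive function $\lambda$, isotopy $\Phi_s$ and smooth family of one-forms $\beta_s$. By Taylor's formula, \eqref{order} says that $\alpha_s$ agrees to order $k-1$ with the trivial deformation $\lambda(s)^{-1}(\Phi_s^{-1})^*\alpha_0$. So $1$ is admissible, and the admissible integers are unbounded exactly when $\alpha_s$ is formally trivial.

Whenever \eqref{order} holds, the invariance of $\Sys$ and Proposition~\ref{expansion} with $\eps=s^k$ give
\begin{equation}\label{leading}
\frac{\Sys(\alpha_s)}{\Sys(\alpha_0)}=1+(n+1)\Big(\mean{s^k\bar\beta_0}-\min_M(s^k\bar\beta_0)\Big)+\landau(|s|^{k+1}).
\end{equation}
The right-hand side is $1+\landau(|s|^k)$, which proves (2).

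To prove (1), take the largest admissible $k$. We claim that $\bar\beta_0$ is not constant. If it were, we could write $\beta_0=c\,\alpha_0+\lie_X\alpha_0$, and the flow $\psi_t$ of $X$ would satisfy
\begin{align*}
(1-cs^k)\,\psi_{-s^k}^*(\alpha_0+s^k\beta_s)&=\alpha_0+s^k(\beta_0-c\,\alpha_0-\lie_X\alpha_0)+\landau(|s|^{k+1})\\
&=\alpha_0+\landau(|s|^{k+1}),
\end{align*}
making $k+1$ admissible. Now the large parenthesis in \eqref{leading} equals
$$
|s|^k\big(\mean{\bar\beta_0}-\min\bar\beta_0\big)\quad\text{or}\quad|s|^k\big(\max\bar\beta_0-\mean{\bar\beta_0}\big),
$$
according as $s^k$ is positive or negative. The mean of a non-constant continuous function lies strictly between its extreme values, so both coefficients are positive. Hence $\Sys(\alpha_s)>\Sys(\alpha_0)$ for small $s\neq0$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Critical points of the systolic volume}

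\begin{proof}[Proof of Theorem~\ref{critical}]
Let $\alpha_0$ be regular and let $\alpha_s=\alpha_0+s\beta_s$ have constant systole. Formula \eqref{systole}, with $\eps=s$ of either sign, gives $\min\bar\beta_0=\max\bar\beta_0=0$. By \eqref{volume} the volume is stationary.

Suppose now that $\alpha_0$ is not regular, and let $\varphi_t$ be its Reeb flow and $L=\sys(\alpha_0)$. The fixed points of $\varphi_L$ form a non-empty, closed, invariant set $K\neq M$. Choose a smooth $f\geq0$, not identically zero, with support disjoint from $K$. The volume of $\alpha_s=(1+sf)\alpha_0$ has positive derivative at $s=0$. The orbits in $K$ are unchanged, so $\sys(\alpha_s)\leq L$.

Assume that $\sys(\alpha_{s_j})<L$ for some sequence $s_j\to0$. A shortest orbit of $\alpha_{s_j}$ is not an orbit of $\alpha_0$, so it meets the support of $f$. Also, some multiple of its period lies in $[L/2,L]$. In the limit we find $x$ in the support of $f$ and $t\in[L/2,L]$ with $\varphi_t(x)=x$. Then $t=L$ and $x\in K$, a contradiction. Thus the systole is constant for small $s$.
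\end{proof}

\subsection{Finsler and Riemannian metrics}
We use the standard dictionary between metrics and contact forms (see \cite[\S2]{APB}). Let $H_s$ be the norm dual to $F_s$, and let $\alpha_0$ be the canonical one-form on the unit cotangent bundle $M=\{H_0=1\}$. Radial projection identifies the unit cotangent bundle of $F_s$ with $(M,\alpha_s)$, where $\alpha_s=\alpha_0/H_s$. The systole of $\alpha_s$ is the least length of a closed geodesic of $F_s$, and its volume is that of $F_s$ times a dimensional constant. It is regular exactly when $F_s$ is Zoll. Since strong convexity is an open condition, every deformation of the form $\rho_s\alpha_0$ comes from Finsler metrics for small $s$.

\begin{proof}[Proof of Theorem~\ref{Finsler}]
By Theorem~\ref{main}, it suffices to show that $F_s$ agrees to every order with families of Zoll metrics if and only if $\alpha_s$ is formally trivial. The forward implication follows from a theorem of A.~Weinstein \cite{Weinstein}: on a closed connected manifold, a deformation through regular contact forms is trivial.

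Conversely, let $\alpha_s$ be formally trivial. By Theorem~\ref{main}(2) and \eqref{leading}, the function $\bar\beta_0$ is constant in every representation \eqref{order}. The step from $k$ to $k+1$ in Section~\ref{proof-main} can therefore be repeated indefinitely, starting from $k=1$, $\lambda=1$ and $\Phi_s={\rm id}$. By induction, at each step $\beta_0$ is a function times $\alpha_0$. So is $\lie_X\alpha_0$, and the flow of $X$ preserves $\ker\alpha_0$. The trivial deformations obtained in this way have the form $\rho_s\alpha_0$, and hence come from Zoll metrics.
\end{proof}

For the last application we need a theorem of R.~Michel \cite{Michel} and C.~Tsukamoto \cite{Tsukamoto}: {\it on the spaces of Theorem~\ref{projective}, a smooth symmetric two-tensor $h$ with $\int h(\dot\gamma,\dot\gamma)\,dt=0$ along every closed geodesic $\gamma$ of $g_0$ has the form $\lie_Xg_0$.}

\begin{proof}[Proof of Theorem~\ref{projective}]
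Take the largest $k$ for which some isotopy gives $\phi_s^*g_s=g_0+s^kh+\landau(|s|^{k+1})$. The tensor $h$ is not of the form $\lie_Xg_0$, since otherwise the flow of $X$ at time $-s^k$ would increase $k$. The contact forms of the metrics $\phi_s^*g_s$ are $\alpha_0+s^k\beta_s$ with $\beta_0=\frac12h(v,v)\,\alpha_0$, where $v$ is the unit vector dual to the given covector. By the theorem just quoted, $\bar\beta_0$ is not identically zero. The volume is constant, so \eqref{volume} gives $\mean{\bar\beta_0}=0$. Thus $\bar\beta_0$ takes both signs, and \eqref{systole} shows that the systole is strictly less than $\sys(\alpha_0)$ for small $s\neq0$.
\end{proof}

\end{document}
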